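\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Zb}{\bar Z}
\newcommand{\Hb}{\bar H}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip .5in
\begin{center}
{\Large\bf One-loop helicity amplitudes of QCD processes involving
four quarks and any number of gluons of equal helicity}
\end{center}
\vskip 1cm
\begin{abstract}
\noindent
We derive an analytic formula for the one-loop QCD amplitudes with four
massless quarks and arbitrarily many gluons of equal helicity. It holds for
all quark helicities and all color structures. The rational terms are
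included, and are expressed through tree-level currents.
\end{abstract}
\end{titlepage}

Unitarity \cite{BDDK1,BDDK2} and recursive methods \cite{BG,BDK05} have made it
possible to obtain some one-loop QCD amplitudes for an arbitrary number of
partons. Such formulae, complete with their rational terms, exist for the
helicity configurations which vanish at tree level \cite{BDK05,finite} and for
the purely gluonic amplitudes with two negative helicities \cite{gluon}. For
processes with four quarks, progress has been made at fixed multiplicity.
Kunszt, Signer and Tr\'ocs\'anyi computed the one-loop amplitudes with no gluon
\cite{KST4} and with one gluon \cite{KST5}. The latter are now known at two
loops in full color \cite{twoloop}, and one-loop amplitudes with several more
gluons can be evaluated numerically \cite{num}. We know of no result for
general multiplicity.

In this letter we give the one-loop amplitudes for four quarks and $n$ gluons
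of equal helicity, for every $n\ge0$ and with no approximation in color. The
case $n=1$ comprises all the amplitudes of \cite{KST5}. Configurations with
gluons of both helicities are not treated. We use dimensional reduction in
$D=4-2\ve$ dimensions; the conversion to other schemes is given in \cite{KST4}.

The calculation draws on several known ideas: power counting in the
background-field gauge \cite{BDDK2}, the solution of the self-dual field
equations \cite{SD}, the change of variables which removes the self-dual vertex
\cite{Mans}, and loop diagrams built from one \cite{Fu} or two \cite{BST}
maximally helicity-violating vertices. We also use a transverse cutoff on
region momenta, similar to that of Chakrabarti, Qiu and Thorn \cite{CQT}.
Brandhuber, Spence, Travaglini and Zoubos \cite{BSTZ} proposed that the
counterterms of such a cutoff generate the rational terms, and worked this out
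for gluons of positive helicity only. Here we carry out such a calculation for
amplitudes which have cuts and external quarks. The result is stated first and
derived afterwards.

\bigskip

We take all $N=n+4$ partons to be outgoing,
\begin{equation}
0\to \bar q(1)+q(2)+\bar Q(3)+Q(4)+n\ \text{gluons}.
\end{equation}
The gluons have positive helicity and the two flavors are different. Negative
gluon helicity follows by parity, and equal flavors by antisymmetrization.

The full amplitude is a linear combination of primitive amplitudes, with color
coefficients known for all $n$ \cite{color}. A primitive amplitude is the sum
of the planar color-ordered diagrams with a given cyclic order of the legs and
a given position of the loop relative to the quark lines. Diagrams with a
closed quark loop form separate primitive amplitudes. Reversing the arrow on a
quark line changes only an overall sign, so we may take the fermions in the
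order $1,2,3,4$, with the gluons anywhere between them.

The numerals $1,\dots,4$ are reserved for the fermions. The letters $a,b$
denote arbitrary legs, and $a\pm1$ are the neighbors of $a$. The gap following
leg $k$ is called region $k$. The fermions divide the regions into four arcs
$(12)$, $(23)$, $(34)$, $(41)$. The quark lines divide a diagram into three
faces: $(12)$, $(34)$ and the middle face $(23)\cup(41)$. We denote by $\Phi$
the face which contains the loop. The case $\Phi=(34)$ follows from
$\Phi=(12)$ by relabeling, and the leading-color terms have the loop in the
middle face.

As in \cite{KST5}, let $r\in\{1,2\}$ and $R\in\{3,4\}$ be the fermions of
negative helicity. Up to a conventional sign, the tree amplitude is \cite{MP}
\begin{equation}\label{tree}
A^{(0)}={\rm i}\,\frac{\la rR\ra^2\la23\ra\la41\ra}{\prod_a\la a\ a+1\ra}.
\end{equation}
Our result for the unrenormalized one-loop primitive amplitudes is
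\begin{equation}\label{main}
A^{(1)}=c_\Gamma\,A^{(0)}\,(\cS+\cC+\cD+\cE+\cQ)+O(\ve).
\end{equation}
Here $c_\Gamma=r_\Gamma/(4\pi)^{2-\ve}$ with
$r_\Gamma=\Gamma^2(1-\ve)\Gamma(1+\ve)/\Gamma(1-2\ve)$, and the
renormalization scale is set to one. The term $\cS$ contains the soft
singularities, $\cC$ and $\cD$ contain single poles, logarithms and rational
functions, $\cE$ contains the dilogarithms, and $\cQ$ is a rational function of
tree-level currents. The $\overline{\rm MS}$ counterterm is
$-g^2c_\Gamma(n+2)(11N_c-2N_f)/(6\ve)$ times the full tree amplitude.

To write these terms we use light-cone components with respect to a generic
axis, $p^2=p^+p^--p^\perp\bar p^\perp$. We introduce region momenta by
$p_a=x_{a-1}-x_a$, with an arbitrary origin, and set
\begin{equation}
z_a=\frac{p_a^\perp}{p_a^+},\qquad z_{ab}=z_a-z_b,\qquad
x_{kl}=x_k-x_l,\qquad \zeta_{kl}=\frac{x_{kl}^\perp}{x_{kl}^+}.
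\end{equation}
Apart from the normalization of the spinors, $z_{ab}$ is $\la ab\ra$ and
$A^{(0)}$ is
\begin{equation}
\cT=\frac{z_{rR}^2\,z_{23}z_{41}}{\prod_a z_{a,a+1}}.
\end{equation}
A pair of distinct regions is called massless if they are adjacent, and massive
otherwise. We need the auxiliary functions of two variables $z,z'$
\begin{gather}
h_{ij}=\frac{(z_i-z)(z_j-z')}{z_{ij}\,(z-z')}=1-h_{ji},\qquad
m=\frac{(z-z_2)(z-z_3)(z'-z_1)(z'-z_4)}{z_{23}z_{14}\,(z-z')^2},\\
f_1=h_{14}h_{1R}^{2\delta_{1r}},\quad f_2=h_{23}h_{2R}^{2\delta_{2r}},\quad
f_3=h_{32}h_{3r}^{2\delta_{3R}},\quad f_4=h_{41}h_{4r}^{2\delta_{4R}},\nonumber
\end{gather}
and the cross ratio $\kappa=z_{12}z_{34}/(z_{23}z_{41})$.

To each pair of regions we assign a function $g_{kl}(z,z')=g_{lk}(z',z)$ which
depends only on the arcs containing $k$ and $l$. Without a closed quark loop
it is
\begin{equation}\label{table}
\begin{array}{c|c|c}
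k,\ l&\Phi=\text{middle face}&\Phi=(12)\\ \hline
(23),(23)&1&0\\
(41),(41)&1&0\\
(12),(12)&0&1\\
(34),(34)&0&0\\
(41),(12)&f_1(z,z')&f_1(z',z)\\
(23),(12)&f_2(z,z')&f_2(z',z)\\
(23),(34)&f_3(z,z')&0\\
(41),(34)&f_4(z,z')&0\\
(12),(34)&h_{Rr}^{2(\delta_{1r}\delta_{3R}+\delta_{2r}\delta_{4R})}&0\\
(23),(41)&h_{rR}^2h_{23}h_{14}+h_{Rr}^2h_{32}h_{41}&
\kappa h_{34}(\delta_{1r}h_{rR}^2+\delta_{2r}h_{Rr}^2)
\end{array}
\end{equation}
With a closed quark loop it vanishes, except when $\Phi$ is the middle face and
the regions lie in different arcs of $\Phi$:
\begin{equation}\label{gf}
g_{kl}=-(h_{rR}^2+h_{Rr}^2)\,m,\qquad k\in(23),\ l\in(41).
\end{equation}
In all cases we define
\begin{equation}\label{F}
F_{kl}=-(z-z')^2S_k(z)S_l(z')\,g_{kl}(z,z'),\qquad
S_k(z)=\frac{z_{k,k+1}}{(z_k-z)(z-z_{k+1})}.
\end{equation}

The soft term is absent for a closed quark loop, and otherwise reads
\begin{equation}
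\cS=-\frac1{\ve^2}\sum_{k\in\Phi}(-s_{k,k+1})^{-\ve},\qquad s_{ab}=(p_a+p_b)^2 .
\end{equation}
The dilogarithms are a sum over unordered pairs of non-adjacent legs,
\begin{multline}
\cE=\sum_{\{a,b\}}g_{ab}(z_a,z_b)\bigg\{\sum_{i=1}^2\Big[
\Li\Big(1-\frac{m_i^2}{s}\Big)+\Li\Big(1-\frac{m_i^2}{s'}\Big)\Big]\\
-\Li\Big(1-\frac{m_1^2m_2^2}{ss'}\Big)+\frac12\ln^2\frac{s}{s'}\bigg\},
\end{multline}
with $s=x_{ab}^2$, $s'=x_{a-1,b-1}^2$, $m_1^2=x_{a,b-1}^2$ and
$m_2^2=x_{a-1,b}^2$.

For a pair of regions and $0<\alpha<1$ put
\begin{gather}
z=\zeta_{kl}+\frac{u}{\alpha x_{kl}^+},\qquad
z'=\zeta_{kl}-\frac{u}{(1-\alpha)x_{kl}^+},\label{par}\\
c=(1-\alpha)x_k+\alpha x_l,\qquad \Delta=-\alpha(1-\alpha)x_{kl}^2 .\nonumber
\end{gather}
For a massive pair, $F_{kl}$ has the partial fraction decomposition
\begin{equation}\label{pf}
F_{kl}=\sum_{j=-2}^{2}F_j\,u^j+\sum_a\frac{\rho_a}{u-u_a},
\end{equation}
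where the $u_a$ are the four poles of $S_kS_l$. Summing over unordered massive
pairs, we have
\begin{equation}\label{C}
\cC=\sum_{\{k,l\}}\int_0^1\! d\alpha\bigg[F_0\Big(\frac1\ve-\ln\Delta\Big)
+c^\perp F_1+\frac{(c^\perp)^2}{2}F_2-\frac{\bar c^\perp}{\Delta}F_{-1}
+\frac{(\bar c^\perp)^2}{2\Delta^2}F_{-2}\bigg].
\end{equation}
Apart from $\ln\Delta$ the integrand is a quadratic polynomial in $\alpha$, so
the integral is elementary.

For a leg $a$ and a region $l\ne a-1,a$, define $\gamma_0,\gamma_1,\gamma_2$ by
the expansion at large $v=1/(z_a-z')$ of
\begin{equation}
G_{al}(v)=-(z_a-z')^2S_l(z')\,g_{al}(z_a,z')
=\gamma_2v^2+\gamma_1v+\gamma_0+O(1/v).
\end{equation}
Define also
\begin{equation}
t=\frac1{z_a-\zeta_{al}},\qquad t'=\frac1{z_a-\zeta_{a-1,l}},\qquad
\tau=\frac{t\,x_{a-1,l}^2-t'x_{al}^2}{x_{a-1,l}^2-x_{al}^2}.
\end{equation}
Let $I_{kl}=1/\ve+2-\ln(-x_{kl}^2)$ be the bubble integral, with $I_{kl}=0$ for
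a massless pair. Then
\begin{multline}\label{D}
\cD=\sum_a\sum_{l\ne a-1,a}\bigg\{
\Big(\gamma_0\tau+\frac{\gamma_1\tau^2}2+\frac{\gamma_2\tau^3}3\Big)
(I_{al}-I_{a-1,l})\\
+(t'-t)\,\tau\Big[\frac{\gamma_1}2+\frac{\gamma_2}6(2\tau+t+t')\Big]\bigg\}.
\end{multline}

For the last term we arrange the tree-level currents \cite{BG} in $N\times N$
matrices indexed by the regions. The entry $(k,l)$ with $k\ne l$ is the current
of the consecutive legs $k+1,\dots,l$. In a product of matrices, terms which
contain a leg twice are discarded. The part of a diagonal entry which contains
every leg once is called its top part, and a trace means the sum of the top
parts.

The gauge field is described by four matrices $P,\Zb,Z,E$, also written
$M_{00},M_{01},M_{10},M_{11}$. Their diagonal entries are
$x_k^+,\bar x_k^\perp,x_k^\perp,x_k^-$. In the light-cone gauge $P$ is
diagonal. Each quark line has matrices $\psi_\mu$ and $\chi_\mu$, $\mu=0,1$,
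with zero diagonal. The field equations are
\begin{gather}
B_{\mu\nu}=\tfrac12[M_{\mu0},M_{\nu1}]+\tfrac12[M_{\nu0},M_{\mu1}],\nonumber\\
[M_{0\nu},B_{1\mu}]-[M_{1\nu},B_{0\mu}]=\sum_{\rm lines}[\psi_\mu,\chi_\nu],
\label{eom}\\
[M_{0\nu},\psi_1]=[M_{1\nu},\psi_0],\qquad
[M_{\mu0},\chi_1]=[M_{\mu1},\chi_0].\nonumber
\end{gather}
The non-vanishing one-leg entries $(a-1,a)$ are $(Z,E)=-(p_a^+,\bar p_a^\perp)$
for a gluon, $\psi=(1,z_a)$ for a fermion of negative helicity, and
$\chi=(p_a^+,\bar p_a^\perp)$ for a fermion of positive helicity. All entries
with up to $N-2$ legs then follow from shorter ones, by solving $2\times2$
linear systems with determinant $\pm x_{kl}^2$.

Consider any set of matrices $M$ with diagonal $P$, and one further matrix
$\sigma$. Let $H_{kk}=\Hb_{kk}=1$ and, with inequalities referring to the
cyclic order,
\begin{gather}
H_{kl}(z)=-\frac{\sum_{k<j\le l}Z_{kj}H_{jl}(z)}{x_{kl}^\perp-zx_{kl}^+},\qquad
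\Hb_{kl}(z)=\frac{\sum_{k\le j<l}\Hb_{kj}(z)Z_{jl}}{x_{kl}^\perp-zx_{kl}^+},
\label{H}\\
K(y)=\tfrac12\{y^++P,\,y^-+E\}-\tfrac12\{y^\perp+Z,\,\bar y^\perp+\Zb\}+\sigma .
\end{gather}
The top parts of $M$ and $\sigma$ are always set to zero, and so are the
entries of $\Zb,E,\sigma$ with $N-1$ legs. For $Z$ we take instead
\begin{equation}\label{long}
Z_{a,a-1}=-\sum_{j\ne a,a-1}Z_{aj}H_{j,a-1}(z_a),
\end{equation}
which makes $H_{a,a-1}$ and $\Hb_{a,a-1}$ regular at $z_a$. We define
\begin{align}
\cP[M,\sigma]={}&\tr\Big(\tfrac16[P,\Zb][Z,E]-\tfrac1{12}[P,E][Z,\Zb]
-\tfrac14(Z\Zb)^2+\tfrac12(x^\perp\bar x^\perp+\sigma)\{Z,\Zb\}\Big)\nonumber\\
&-\sum_aZ_{a-1,a}\int_0^1 d\alpha\ \bar c^\perp\,
\big[\Hb(z_a)K(-c)H(z_a)\big]_{a,a-1}.\label{P}
\end{align}
Here $x^\perp\bar x^\perp$ is a diagonal matrix and
$c=(1-\alpha)x_{a-1}+\alpha x_a$. The integrand is again quadratic in $\alpha$.

Let $\cP_0$ be $\cP[M,0]$ with $M$ restricted to the regions of $\Phi$. For a
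quark line, let $\cP_1$ be the part of $\cP[M+\delta M,\sigma]$ linear in
$\sigma$, summed over the two choices
\begin{equation}\label{two}
\begin{array}{lll}
\sigma=\psi_1,&\delta Z=\chi_0,&\delta\Zb=0;\\
\sigma=\psi_0+[\psi_0,\Omega],\quad&\delta Z=[Z,\Omega],\quad&
\delta\Zb=\chi_1+[\Zb,\Omega],
\end{array}
\end{equation}
where $\Omega_{kl}=-(\chi_0)_{kl}/x_{kl}^+$. This part does not involve $E$.
Then
\begin{equation}\label{Q}
\cQ=\frac1\cT\times\begin{cases}
-2\cP_0+\sum\eta\,\cP_1&\text{without a closed quark loop,}\\
+2\cP_0&\text{with a closed quark loop.}
\end{cases}
\end{equation}
The sum runs over the quark lines which border $\Phi$. The sign $\eta$ is $+1$
if the region following the negative-helicity leg of the line lies in $\Phi$,
and $-1$ otherwise.

The sums in $\cC$, $\cD$ and $\cE$ have $O(N^2)$ terms, and $\cQ$ takes
$O(N^3)$ arithmetic operations, the currents included. The terms $\cC$, $\cD$
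and $\cQ$ may depend on the light-cone axis and on the origin of the $x_k$, but
their sum does not.

\bigskip

We turn to the derivation. Up to $O(\ve)$, a massless one-loop amplitude is a
combination of scalar box, triangle and bubble integrals, plus a rational
function which we call its remainder. The coefficients of the integrals are
rational, independent of $\ve$, and fixed by the four-dimensional cuts. The
remainder vanishes if every integral with $j$ propagators has a numerator of
degree at most $j-2$ in the loop momentum \cite{BDDK2}. We first determine the
coefficients.

Cut the propagators of momenta $\ell_k=y+x_k$ and $\ell_l=y+x_l$, and let
$z=\ell_k^\perp/\ell_k^+$ and $z'=\ell_l^\perp/\ell_l^+$. Each of the two trees
must have exactly two legs $i,j$ of negative helicity. Its numerator is
$\la ij\ra^4$ for gluons only, $\la ij\ra^3\la i'j\ra$ for one quark line
$(i,i')$, and that of (\ref{tree}) for two quark lines \cite{MP}. The cut
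divided by $A^{(0)}$ therefore has the form (\ref{F}). The function $g_{kl}$ is
the product of the two numerators, summed over helicities and divided by
$z_{rR}^2z_{23}z_{41}(z-z')^4$. This gives (\ref{table}) and (\ref{gf}).

The signs are fixed as follows. The cuts with $g_{kl}=1$ coincide, relative to
the tree, with those of the maximally supersymmetric theory \cite{BDDK1}. The
other signs in (\ref{table}) follow from
\begin{equation}\label{match}
g_{a-1,l}(z_a,z')=g_{al}(z_a,z'),
\end{equation}
which holds because both sides describe the same triple cut. The sign of
(\ref{gf}) is due to Fermi statistics: its fourth-order pole at $z=z'$ is
opposite to that of the gluon cut.

On the cut, $1/\la\ell_k\ell_l\ra$ is proportional to $[\ell_k\ell_l]$. The
only uncut propagators in (\ref{F}) are thus the poles of $S_k$ and $S_l$, and
each is separated from a cut line by one massless leg. Hence every triangle has
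a massless corner, and every box has two opposite massless corners $a,b$. The
quadruple cut \cite{BCF} sets $z=z_a$ and $z'=z_b$, so the box coefficient is
$g_{ab}(z_a,z_b)$ times that of \cite{BDDK1}. This gives $\cE$.

The triangles and the rest of the boxes are combinations of
$(-x_{kl}^2)^{-\ve}/\ve^2$. Such a term survives only if the corresponding cut
integral diverges, which requires poles in $z$ and $z'$ at the same point. This
happens only in the channels $s_{a,a+1}$. By (\ref{match}) the weight relative
to \cite{BDDK1} is $g_{aa}$, and we obtain $\cS$.

The cuts of these boxes and triangles are purely logarithmic. The coefficient
of $I_{kl}$ is therefore the rational part of the phase-space average of
$F_{kl}$ \cite{Mas}. With $\ell_k^+=\alpha x_{kl}^+$ and $u=y^\perp+c^\perp$ we
recover (\ref{par}), and the average is over $\alpha$ and the circle
$|u|^2=-\Delta$. On this circle (\ref{pf}) averages to $F_0-\sum\rho_a/u_a$,
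where only the poles outside the circle count. At the pole $z=z_a$ of $F_{al}$
one finds
\begin{equation}\label{pole}
v=(1-\alpha)\,t,\qquad -\frac{\rho_a}{u_a}=t\,G_{al}(v),\qquad
1+\frac{|u_a|^2}{\Delta}=\frac{t\,(v-\tau)}{v\,(t-\tau)}.
\end{equation}
By (\ref{match}), the same holds for $F_{a-1,l}$ with $t\to t'$ and
$G_{al}\to-G_{al}$. The pole lies outside the circle when $v$ is between $0$
and $\tau$. It thus contributes $\pm\int_0^\tau G_{al}\,dv$ to the two cuts.
The rational parts are the coefficients of the $I_{kl}$ in (\ref{D}), and
$F_0$ gives those in (\ref{C}).

\bigskip

It remains to find the remainder. The amplitude is the one-loop effective
action in the background-field Feynman gauge \cite{AGS}, evaluated on the
solution of (\ref{eom}). Entries with $N-1$ or $N$ legs occur only in scaleless
integrals, so we may give them any finite values. This justifies the choice
made in and above (\ref{long}). Let $K_D=K-\tilde y^2$, where $\tilde y$
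denotes the $-2\ve$ extra components of $y$, and consider the scalar loop
\begin{equation}
W[M,\sigma]=-\int\frac{d^Dy}{{\rm i}\pi^{D/2}r_\Gamma}\,\tr\ln K_D .
\end{equation}

Write the quark propagators in second-order form. Every line in the loop is
then $K_D^{-1}$ at $\sigma=0$, with insertions of the field strength. A term of
$W$ with $j$ propagators has degree at most $j$. Each insertion lowers this
bound by one. So does each external quark line which enters the loop, since it
brings two vertices without momentum and one Dirac numerator. A single
insertion by itself has vanishing spin trace. By the criterion of \cite{BDDK2},
only two kinds of terms can therefore have a remainder.

The first is $W_0$, defined as $W[M,0]$ restricted to $\Phi$. The gluon loop
with its ghosts and the closed quark loop contain it with opposite
coefficients. The second has one quark line in the loop and no insertion. After
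contraction of the gluon indices, its integrand is a multiple of
\begin{equation}\label{yuk}
\tr\big(\psi_1K_D^{-1}X_0K_D^{-1}-\psi_0K_D^{-1}X_1K_D^{-1}\big),\quad
X_\mu=(y+M)_{\mu0}\chi_1-(y+M)_{\mu1}\chi_0 .
\end{equation}
This too is a scalar loop. Indeed, under
$\delta M_{\mu\nu}=\omega_\mu\chi_\nu$ with constant $\omega$, the last equation
of (\ref{eom}) gives
\begin{equation}
\delta B_{\mu\nu}=0,\qquad \delta K=\omega_1X_0-\omega_0X_1 .
\end{equation}
The integral $W_1$ of (\ref{yuk}) is thus the part of $W[M+\delta M,\sigma]$
linear in $\sigma$, summed over $\omega=(0,1)$, $\sigma=\psi_1$ and
$\omega=(1,0)$, $\sigma=\psi_0$. In the second case we add to every matrix its
commutator with $\Omega$. This similarity transformation makes $P$ diagonal
again, and we arrive at (\ref{two}).

To evaluate $W_0$ and $W_1$, we first remove the scaleless tadpoles from the
integrand by adding to $\sigma$ the top part of the diagonal of
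$\frac12\{Z,\Zb\}$. Let $y_T$ denote the $d=2-2\ve$ transverse components of
$y$, including $\tilde y$, and $y_L$ the other two. We split the integral at
$|y_T|=\Lambda$ and let $\Lambda\to\infty$.

In the outer region we rotate $y_L$ to Euclidean space and expand at large $y$.
Terms of odd degree vanish by symmetry, those of degree $-2$ give a pure power
$\Lambda^2$, and those below $-4$ vanish in the limit. With Euclidean scalar
products, the term of degree $-4$ in $-\tr\ln K_D$ is
\begin{equation}
\tr\bigg[\frac{(M^2-\sigma)^2}{2y^4}-\frac{4(y\cdot M)^2(M^2-\sigma)}{y^6}
+\frac{4(y\cdot M)^4}{y^8}\bigg].
\end{equation}
We integrate over $y_L$, and then over $y_T$ in $d$ dimensions. To first order
in $\sigma$ the result is
\begin{multline}\label{outer}
\frac{\Lambda^{-2\ve}}{\ve}\tr\bigg\{\frac{[M_L,M_L]^2}{12}
+\frac{[M_L,M_T]^2}{3d}+\frac{2[M_T,M_T]^2}{3d(d+2)}\\
-\frac{\ve}{d+2}(M_T^2)^2+\frac{2\ve}{d}\,\sigma M_T^2\bigg\},
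\end{multline}
where both vector indices of each commutator are summed over. In our components
\begin{gather}
M_T^2=\tfrac12\{Z,\Zb\},\qquad \tr[M_T,M_T]^2=-\tfrac12\tr[Z,\Zb]^2,\\
\tr[M_L,M_T]^2=\tr\big([P,\Zb][Z,E]-\tfrac12[P,E][Z,\Zb]\big).\nonumber
\end{gather}
Thus (\ref{outer}) is a multiple of $1/\ve-\ln\Lambda^2$ plus the trace in
(\ref{P}). Since $W$ does not depend on $\Lambda$, the outer region adds this
trace to the inner integral, cancels its $\Lambda^2$ term, and replaces its
$\ln\Lambda^2$ by $1/\ve$.

In the inner region we may set $\ve=0$. There are no soft or collinear
divergences, because the vertex of an on-shell leg is
$K_{a-1,a}=-\bar u\,Z_{a-1,a}$, and this vanishes when the loop momentum is
parallel to $p_a$. The only exception is the leg which enters through $\sigma$
in $W_1$; we treat it separately below. Introduce
\begin{gather}
L(z)=y^\perp+Z-z(y^++P),\qquad \tilde L(z)=y^-+E-z(\bar y^\perp+\Zb),\\
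B(z,z')=B_{11}-(z+z')B_{01}+zz'B_{00}.\nonumber
\end{gather}
Multiplying out, one verifies that
\begin{equation}\label{id}
(z-z')(K-\sigma)=B(z,z')-L(z)\tilde L(z')+\tilde L(z)L(z').
\end{equation}

Equations (\ref{H}) state that, top parts aside, $\Hb=H^{-1}$ and $\Hb LH$ is
diagonal. Hence $L(z)$ annihilates column $k$ of $H(z)$ and row $k$ of
$\Hb(z)$ at $z=\ell_k^\perp/\ell_k^+$. We collect these columns into a matrix
$\Psi$ and these rows into $\bar\Psi$. By (\ref{id}), the off-diagonal entries
of $\bar\Psi K\Psi$ are
\begin{equation}\label{V}
V_{kl}=\bigg[\Hb(z)\Big(\frac{B(z,z')}{z-z'}+\sigma\Big)H(z')\bigg]_{kl}.
\end{equation}
Its diagonal entries are $\ell_k^2$ plus a top part $V_{kk}$.

Gluons of positive helicity alone give $B=0$, and $\delta M$ does not change
this. A factor of $B$ therefore uses up one quark line, and so does a factor of
$\sigma$. Since there are only two lines, the expansion of
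$\tr\ln(\bar\Psi K\Psi)$ stops at second order in $V$ for any number of gluons.

The matrices $\Psi$ and $\bar\Psi$ do not depend on $y^-$, so they do not
affect the residues of $\tr\ln K$ in this variable. Without tadpoles the
integrand falls as $(y^-)^{-2}$. Closing the contour, we obtain
\begin{equation}\label{inner}
W_{\rm inner}=\sum_k\int dy^+\,\frac{\theta(\ell_k^+)}{\ell_k^+}
\int_{|y^\perp|<\Lambda}\frac{d^2y^\perp}{\pi}
\bigg[V_{kk}-\sum_{l\ne k}\frac{V_{kl}V_{lk}}{\ell_l^2}\bigg]_{\ell_k^2=0},
\end{equation}
where $\ell_l^2=-(u\bar u+\Delta)/\alpha$ in the variables (\ref{par}).

The products $V_{kl}V_{lk}$ involve only currents with at most one quark line,
and these have closed forms. For gluons alone \cite{SD},
\begin{equation}\label{HH}
[\Hb(z)H(z')]_{kl}=\frac{z-z'}{(z-z_{k+1})\,z_{k+1,k+2}\cdots z_{l-1,l}\,(z_l-z')},
\end{equation}
and $H(z)$ diagonalizes both $L(z)$ and $\tilde L(z)$. For a fermion $i$ let
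$\phi_i=H(z_i)e_i\Hb(z_i)$, where $e_i$ has the single entry $1$ at $(i-1,i)$.
Then $\phi_i$ commutes with $L(z_i)$ and $\tilde L(z_i)$. It follows that
(\ref{eom}) is solved for a single line $(r,r')$ by
\begin{gather}
\psi=(1,z_r)\phi_r,\qquad \chi=([P,\phi_{r'}],[\Zb,\phi_{r'}]),\\
B(z,z')=\frac{(z-z_r)(z'-z_r)}{z_{rr'}}\,[\phi_r,\phi_{r'}].\nonumber
\end{gather}
At this order the two choices in $W_1$ combine into $\omega=(1,z_r)$,
$\sigma=\phi_r$. The similarity transformation leaves $V_{kl}$ unchanged, and
before it $H$ varies by $\delta H=(z-z_r)\phi_{r'}H/(z_{r'}-z)$.

We insert these expressions in (\ref{V}) and use (\ref{HH}). For massive pairs
we find $V_{kl}V_{lk}=\cT F_{kl}$, where $F_{kl}$ has the form (\ref{F}) with
the following non-vanishing functions $g_{kl}$:
\begin{equation}\label{model}
\begin{array}{lll}
W_0:&h_{rR}h_{Rr}\,m&\text{for }(23),(41);\\
W_1,\ r=1:\quad&-h_{rR}h_{Rr}h_{14}&\text{for }(12),(41),\\
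&-\kappa\,h_{rR}h_{Rr}h_{34}\quad&\text{for }(23),(41);\\
W_1,\ r=2:&h_{rR}h_{Rr}h_{32}&\text{for }(23),(12),\\
&\kappa\,h_{rR}h_{Rr}h_{34}&\text{for }(23),(41).
\end{array}
\end{equation}
Here $W_0$ refers to the middle face and $W_1$ to the line $(1,2)$. These
functions also obey (\ref{match}).

Next we consider $V_{kk}$ at $\ell_k^2=0$ as a rational function of $y^\perp$
at fixed $\bar y^\perp$. The representation
\begin{equation}
K=\tfrac12\{y^++P,\tilde L(z)\}-\tfrac12\{L(z),\bar y^\perp+\Zb\}+\sigma
\end{equation}
shows that it tends at infinity to a constant independent of $\bar y^\perp$.
The constant contributes only $\Lambda^2$. The poles are those of $H$ and
$\Hb$, and each lies at $u=0$ for some pair $(k,l)$. The residues in $y^-$ add
up to zero, so the principal parts of $V_{kk}/\ell_k^+$ and $V_{ll}/\ell_l^+$ at
this point cancel. So do the two terms of (\ref{inner}) which contain
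$V_{kl}V_{lk}$. A pair therefore contributes only when $\ell_k^+$ and
$\ell_l^+$ have opposite signs, that is, for $0<\alpha<1$.

For a massive pair, no Feynman diagram has a pole at $u=0$. The principal part
of $V_{kk}$ must then cancel that of the second term in (\ref{inner}), and the
pair contributes
\begin{equation}
\cT\int_0^1\!d\alpha\int\frac{d^2y^\perp}{\pi}
\bigg[\frac{F_{kl}}{u\bar u+\Delta}-\frac{F_{-2}}{\Delta u^2}
-\frac{F_{-1}}{\Delta u}+\frac{F_{-2}\,\bar u}{\Delta^2u}\bigg].
\end{equation}
The disc is centered at $u=c^\perp$. We exclude a small circle around $u=0$ and
integrate term by term. For large $\Lambda$ the integrals $\int d^2y^\perp/\pi$
are
\begin{gather}
\frac{(1,\ u,\ u^2)}{u\bar u+\Delta}\to
\Big(\ln\frac{\Lambda^2}{\Delta},\ c^\perp,\ \frac{(c^\perp)^2}2\Big),\qquad
\Big(\frac1u,\ \frac{\bar u}{u}\Big)\to
\Big(\bar c^\perp,\ \frac{(\bar c^\perp)^2}2\Big),\\
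\frac1{(u-u_a)(u\bar u+\Delta)}\to-\frac1{u_a}\ln\Big(1+\frac{|u_a|^2}\Delta\Big),
\nonumber
\end{gather}
and the others vanish. The first line gives the expression (\ref{C}). By
(\ref{pole}), the poles at $z_a$ of the pairs $(a,l)$ and $(a-1,l)$ give
$J(t)-J(t')$, where
\begin{equation}
J(t)=\int_0^t\!dv\,G_{al}\ln\frac{t\,(v-\tau)}{v\,(t-\tau)},\qquad
\frac{\partial J}{\partial t}=\Big(\frac1t-\frac1{t-\tau}\Big)\int_0^t\!dv\,G_{al}.
\end{equation}
We integrate the second equation from $t'$ to $t$ and use
$(t'-\tau)/(t-\tau)=x_{a-1,l}^2/x_{al}^2$. The polynomial part of $G_{al}$
gives the expression (\ref{D}). Its simple poles give only dilogarithms and
products of two logarithms, which do not contribute to the remainder.

For a massless pair $(a-1,a)$, eq.\ (\ref{H}) shows that near $z=z_a$
\begin{equation}
\Hb_{a-1,j}(z)\simeq-\frac{Z_{a-1,a}}{p_a^+(z-z_a)}\,\Hb_{aj}(z_a).
\end{equation}
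Column $a-1$ of $H$ is regular there because of (\ref{long}). The pole lies at
$y=-c$, so the principal part of $V_{a-1,a-1}$ is
\begin{equation}
-\frac{\alpha}{u}\,Z_{a-1,a}\big[\Hb(z_a)K(-c)H(z_a)\big]_{a,a-1}.
\end{equation}
Inserted in (\ref{inner}), this gives the second line of (\ref{P}).

The product $V_{a-1,a}V_{a,a-1}$ vanishes unless $a$ is the negative-helicity
leg in $W_1$. In that case it has the poles $\rho_b/(u-u_b)$ implied by
(\ref{model}). It is regular at $u=0$ by (\ref{long}), and bounded at large $u$
because $\Zb_{a,a-1}=0$. By (\ref{V}), its values at $u=0$ and $u=\infty$ are
linear in $\alpha$, and hence in $y^+$. We subtract from the integrand of $W_1$
the value at $u=0$ divided by the two adjacent propagators. This scaleless term
removes the collinear divergence and adds only a multiple of
$1/\ve-\ln\Lambda^2$ to the outer region. The pair then contributes
\begin{equation}
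\cT\sum_b\int_0^1\!d\alpha\,\frac{\rho_b}{u_b}\,\lim_{\Delta\to0}
\bigg[\ln\frac{\Lambda^2}{\Delta}-\ln\Big(1+\frac{|u_b|^2}\Delta\Big)\bigg].
\end{equation}
The second logarithm is the one treated above. Since $\sum\rho_b/u_b$ is linear
in $\alpha$, the first gives a multiple of the bubble integral of this pair,
and it cancels the bubble contained in the second. The net effect is (\ref{D})
with $I_{a-1,a}=0$.

We have shown that the remainder of $W_i/\cT$ consists of $\cP_i/\cT$ and the
terms of $\cC+\cD$ not proportional to an $I_{kl}$, evaluated with the
functions (\ref{model}). It remains to find the coefficients of the $W_i$ in
the amplitude.

On a cut, the limit $z\to z'$ means $u\to0$ and $\bar u\to\infty$. An integrand
with $j$ propagators and degree at most $j-2$ stays bounded in this limit. The
coefficients are therefore those for which (\ref{model}) reproduces the poles
of order three and four of (\ref{table}) and (\ref{gf}) at $z=z'$. Recall that
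$h_{ji}=1-h_{ij}$. The fourth-order poles fix the coefficient of $W_0/\cT$,
which is the same in every face, to be $-2$, or $+2$ for a closed quark loop.
The third-order pole of $f_r$ fixes the coefficient of $W_1/\cT$ to be $\eta$.
The third-order poles of the cuts $(23),(41)$ then agree as well. For the
middle face this check follows from the identity
\begin{equation}
h_{23}h_{14}+h_{32}h_{41}=2m+1-\kappa\,(h_{34}+h_{21}).
\end{equation}

Finally, if $g_{kl}$ has at most a double pole at $z=z'$, then
$F_{\pm1}=F_{\pm2}=\gamma_1=\gamma_2=0$ and $F_0$ is independent of $\alpha$.
Such a function contributes to $\cC+\cD$ only through the $I_{kl}$. We may
therefore use the full $g_{kl}$ in place of (\ref{model}) in the remainder.
This completes the derivation of (\ref{main}).

\bigskip

The lowest multiplicities provide analytic checks. For $n=0$, let $I$ be the
bubble in the channel $s_{12}$. The sum $\cC+\cD+\cQ$ is $-\frac23I+\frac29$
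for a closed quark loop in the middle face, and $-\frac32I-\frac12$ for
$\Phi=(12)$ without a closed quark loop. These are the known values for the
vacuum polarization and the quark form factor in dimensional reduction. For
$n=1$ and the ordering $(1,2,g,3,4)$, the remainder of $W_0$ in the middle face
is
\begin{equation}
\frac{\cT}9+\frac{s_{12}-s_{34}}{6\,z_{12}z_{34}}\,b_rb_R
\Big(\frac{z_{rg}\,b_R}{s_{34}}+\frac{z_{Rg}\,b_r}{s_{12}}\Big),\qquad
b_i=1+\tau z_{ig},
\end{equation}
where $\tau$ belongs to $a=g$, $l=4$. For $(r,R)=(1,3)$ we have compared
(\ref{main}) with the subamplitude $a^{(1)}_{Q\bar q}(+,+,+)$ of \cite{KST5}.
The entire term proportional to $N_f$ agrees. In the term proportional to $N_c$
we compared the soft part, the dilogarithms, the coefficient of $\ln(-s_{41})$
and the complete remainder, and these agree too. We have made no comparison
with numerical results for $n\ge2$.

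The logarithms and dilogarithms have been written for negative invariants. A
physical channel is reached by giving each $x_{kl}^2$ a small positive
imaginary part. The function $\Li(1-m_1^2m_2^2/ss')$ must be followed along this
continuation, since the phase of the ratio can reach $\pm2\pi$. All other
ingredients of (\ref{main}) are rational in the momenta and keep their form in
every channel.

\end{document}
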